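\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,fullpage}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\lk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\gc}{\mathfrak g^{\mathbb C}}
\newcommand{\lu}{\mathfrak u}
\newcommand{\q}{\mathfrak q}
\newcommand{\lb}{\mathfrak b}
\newcommand{\GC}{G^{\mathbb C}}
\newcommand{\VC}{V^{\mathbb C}}
\newcommand{\rpv}{\mathbb PV}
\newcommand{\cpvc}{\mathbb{CP}(V^{\mathbb C})}
\newcommand{\crit}{\mathfrak C}
\newcommand{\critR}{\mathfrak C_{\mathbb R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Distinguished Orbits by Minimizing a Distance}
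\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a real reductive group with a rational representation $V$. A theorem of Jablonski says that a $G$-orbit in $\rpv$ contains a critical point of the norm squared of the moment map if and only if the corresponding $\GC$-orbit does. We give a short proof. Among the elements of $\GC$ that carry a given complex critical point into the real orbit, choose one nearest to the maximal compact subgroup. A single differentiation shows that the resulting real point is critical. The argument uses no gradient flow, no stratification and no uniqueness theorem for critical points.

The same differentiation also proves the uniqueness theorems of Ness and Marian, and Jablonski's theorems that the negative gradient flow collapses a distinguished orbit onto one compact orbit. We close with the consequences for nilsolitons.
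\end{abstract}

\section{Introduction}

Kempf and Ness \cite{KN} over $\mathbb C$, and Richardson and Slodowy \cite{RS} over $\mathbb R$, characterized the closed orbits of a reductive group as those on which the moment map has a zero. The other critical points of its norm squared were studied by Ness \cite{Ness} and Kirwan \cite{Kirwan}, and for real groups by Marian \cite{Marian}. Following Jablonski \cite{Jab}, an orbit in projective space is called \textit{distinguished} if it contains such a critical point.

Let $G$ be a real linear reductive group acting rationally on $V$, and let $\GC$ be its complexification. Let $K\subseteq G$ and $U\subseteq\GC$ be compatible maximal compact subgroups. We regard $\rpv$ as a subset of $\cpvc$, and write $\critR\subseteq\rpv$ and $\crit\subseteq\cpvc$ for the real and complex critical sets. The purpose of this note is a simple proof of the main theorem of \cite{Jab}, which is Theorem 4.7 there.\\

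\textbf{Theorem \ref{thm: main}} \textit{For $x\in\rpv$, the orbit $Gx$ is distinguished in $\rpv$ if and only if $\GC x$ is distinguished in $\cpvc$. More precisely, $Gx$ meets $Uz$ for every $z\in\crit\cap\GC x$.}\\

The method also gives the other two principal results of that paper, \cite[Theorems 5.1 and 5.2]{Jab}. In them, $\omega$ denotes the limit set under the negative gradient flow.\\

\textbf{Theorem \ref{thm: complex flow}} \textit{If $x\in\cpvc$ and $z\in\crit\cap\GC x$, then $\crit\cap\GC x=Uz=\bigcup_{g\in\GC}\omega(gx)$.}\\

\textbf{Theorem \ref{thm: real flow}} \textit{If $x\in\rpv$ and $z\in\critR\cap Gx$, then $\critR\cap Gx=Kz=\bigcup_{g\in G}\omega(gx)$.}\\

The first equalities in these two theorems are due to Ness \cite[Theorem 6.2]{Ness} and Marian \cite[Theorem 1]{Marian}, respectively.

In \cite{Jab}, Theorem \ref{thm: main} is deduced from Theorem \ref{thm: complex flow}, whose proof rests on Kirwan's stratification and Ness's uniqueness theorem. The flow has since been treated in other ways. Chen and Sun \cite{CS} and Georgoulas, Robbin and Salamon \cite{GRS} lift it to the symmetric space of $\GC$, where convexity and nonpositive curvature make it decrease distances; this idea goes back to Calabi and Chen \cite{CC}. Biliotti and Windare \cite{BW} carry the method over to real groups and obtain a generalization of Theorem \ref{thm: real flow}. B\"ohm and Lafuente \cite{BL} give a self-contained account of the real stratification. Each of these routes to Theorem \ref{thm: main} passes through the behavior of the flow at infinite time. A different route is to reduce to closed orbits of a smaller group, as Sz\'ekelyhidi \cite{Sz} does for complex groups and Nikolayevsky \cite{Nik} does for nilpotent Lie algebras.

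Our proof needs neither limits of flow lines nor a reduction to closed orbits. Write elements of $\GC$ in polar form $h=ue^X$, fix a complex critical point $z$, and minimize $\|X\|$ subject to $hz\in Gx$. At a minimum, the first variation in one explicit direction forces $hz=uz$, and this point is critical. Beyond the Cartan decomposition, the only tools are the inverse function theorem and the derivative of the exponential map.

The ingredients have known sources, although we prove each of them. Lemma \ref{lem: moment} is standard, and Lemma \ref{lem: closed} is a projective form of a result of Borel and Harish-Chandra \cite[Proposition 2.3]{BHC}. Lemma \ref{lem: variation} is the infinitesimal form of the distance decreasing property in \cite{CS,GRS,BW}, which are the closest earlier works. What is new, as far as we know, is to apply that inequality once, at a minimum over a double coset, instead of integrating it along the flow.

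\section{Notation and Technical Preliminaries}

We work in the setting of \cite{Jab}. Thus $G\subseteq GL(E)$ has finite index in a real algebraic reductive group, and $\GC\subseteq GL(E^{\mathbb C})$ is its Zariski closure, with Lie algebra $\gc=\g\oplus i\g$. The representation of $G$ on $V$ is the restriction of a rational representation of $\GC$ on $\VC=V\oplus iV$. The groups may be disconnected, and the representation need not be faithful.

The natural map $\rpv\to\cpvc$, written $\pi$ in \cite{Jab}, is injective. We use it to identify $\rpv$ with a compact subset of $\cpvc$, every point of which is fixed by complex conjugation.

\subsection*{Cartan decompositions}

We recall the structure needed to define the moment maps; see \cite{Mostow} and \cite[Sections 2 and 8]{RS}. There are maximal compact subgroups $K\subseteq G$ and $U\subseteq\GC$, with $K\subseteq U$ and Lie algebras $\lk$ and $\lu$, and decompositions
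$$\g=\lk\oplus\p,\qquad \gc=\lu\oplus\q,\qquad \lu=\lk\oplus i\p,\qquad \q=i\lk\oplus\p .$$
The map $(u,X)\mapsto ue^X$ is a diffeomorphism $U\times\q\to\GC$, and it carries $K\times\p$ onto $G$. Each of $V$ and $\g$ has a $K$-invariant inner product for which $\p$ acts by symmetric operators, with $\lk\perp\p$ in the case of $\g$. Fix any such inner products and denote both by $\ip{\cdot}{\cdot}$.

Extend them to real inner products on $\VC$ and $\gc$ by $\ip{a+ib}{c+id}=\ip ac+\ip bd$. Then $\lu\perp\q$. Multiplication by $i$ is skew-symmetric, so on both spaces $\lu$ acts by skew-symmetric operators and $\q$ by symmetric ones. By Zariski density every component of $\GC$ meets $G$, and hence $K$. So $U$ is generated by $K$ and $\exp\lu$, and it preserves both inner products.

\subsection*{Moment maps}

Define $m:\rpv\to\p$ and $\mu:\cpvc\to\q$ by
$$\ip{m[v]}{Y}=\frac{\ip{Yv}{v}}{|v|^2}\quad(Y\in\p),\qquad\qquad \ip{\mu[w]}{Y}=\frac{\ip{Yw}{w}}{|w|^2}\quad(Y\in\q).$$
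The complex moment map of \cite{Jab} is $\mu^*=2\mu$; the factor changes neither critical points nor limit sets. Let $\critR$ be the critical set of $\|m\|^2$ on $\rpv$, and $\crit$ that of $\|\mu\|^2$ on $\cpvc$. Gradients refer to the Fubini--Study metrics, and $Y\cdot x$ denotes the velocity of $t\mapsto e^{tY}x$ at $t=0$.

\begin{lemma}\label{lem: moment} Let $x\in\cpvc$.
\begin{enumerate}
\item We have $\mu(ux)=\Ad(u)\mu(x)$ for $u\in U$. If $x\in\rpv$, then $\mu(x)=m(x)\in\p$.
\item We have $\grad\|\mu\|^2(x)=4\,\mu(x)\cdot x$, and likewise for $m$ on $\rpv$. Hence $x\in\crit$ if and only if $e^{t\mu(x)}x=x$ for all $t$. Moreover, $\crit$ is $U$-invariant and $\critR=\crit\cap\rpv$.
\item For $X\in\q$ we have $\ip{\mu(e^Xx)-\mu(x)}{X}\geq0$, with equality only if $e^Xx=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equivariance holds because $U$ preserves the inner products. If $v\in V$ and $Y\in\lk$, then $\ip{iYv}{v}=0$. So $\mu[v]$ is orthogonal to $i\lk$, lies in $\p$, and equals $m[v]$. This proves (a).

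Write $x=[w]$ with $|w|=1$, and identify the tangent space at $x$ with the orthogonal complement of the line $x$. Then $Y\cdot x$ is the projection of $Yw$ to this complement. For $Y\in\q$ and a tangent vector $\xi$, the derivative of $\ip{\mu[w+t\xi]}{Y}$ at $t=0$ is $2\ip{Yw}{\xi}$. Therefore
\begin{equation}\label{eq: grad}
\grad\ip{\mu}{Y}(x)=2\,Y\cdot x .
\end{equation}
The same computation applies to $m$ on $\rpv$, with $Y\in\p$. The chain rule gives the gradient formulas in (b), and the rest of (b) follows from them and (a).

For (c), put $c(t)=e^{tX}x$. By \eqref{eq: grad}, $\ip{\mu(e^Xx)-\mu(x)}{X}=2\int_0^1|\dot c(t)|^2\,dt$.
\end{proof}

\section{Comparison of Real and Complex Orbits}

A real orbit is closed inside its complex orbit. We need this fact in the following form.

\begin{lemma}\label{lem: closed} Let $x\in\rpv$ and $z\in\GC x$. Then $\Sigma=\{h\in\GC \mid hz\in Gx\}$ is closed in $\GC$.
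\end{lemma}

\begin{proof}
Give $\mathcal O=\GC x$ its manifold structure as a homogeneous space. The orbit map $h\mapsto hz$ is continuous, and $\mathcal O\cap\rpv$ is closed in $\mathcal O$. It therefore suffices to show that every $G$-orbit in $\mathcal O\cap\rpv$ is open in that set, since each is then also closed in it.

Let $y=[v]\in\mathcal O\cap\rpv$, with $v\in V$. The isotropy algebra $\{Y\in\gc\mid Yv\in\mathbb Cv\}$ is the complexification of $\{Y\in\g\mid Yv\in\mathbb Rv\}$. So it has a complement $\lb\oplus i\lb$ with $\lb\subseteq\g$. By the inverse function theorem, $Y\mapsto e^Yy$ maps a small ball about $0$ in $\lb\oplus i\lb$ bijectively onto a neighborhood of $y$ in $\mathcal O$. If $Y$ is in this ball and $e^Yy\in\rpv$, then conjugation gives $e^{\overline Y}y=e^Yy$. Hence $Y=\overline Y\in\lb$, and $e^Yy\in Gy$.
\end{proof}

\section{Closed and Distinguished Orbits}

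\begin{defin} A $G$-orbit in $\rpv$ is distinguished if it meets $\critR$. A $\GC$-orbit in $\cpvc$ is distinguished if it meets $\crit$.
\end{defin}

To find a zero of the moment map on a closed orbit in $V$, one minimizes the length of a vector. To find other critical points, we minimize instead the function
$$\Phi:\GC\to\mathbb R,\qquad \Phi(ue^X)=\tfrac12\|X\|^2\qquad(u\in U,\ X\in\q).$$
It is smooth and has compact sublevel sets, so it attains a minimum on every nonempty closed subset of $\GC$. In the next lemma, tangent vectors to $\GC$ are written as matrices.

\begin{lemma}\label{lem: variation} Let $z\in\cpvc$ and $h=ue^X\in\GC$. Then
$$d\Phi_h\big(\mu(hz)\,h-h\,\mu(z)\big)\geq0,$$
with equality only if $hz=uz$.
\end{lemma}

\begin{proof}
For each real $s$, the operator $e^{-s\ad X}$ is symmetric and fixes $X$. Hence
\begin{equation}\label{eq: sym}
\ip{e^{-s\ad X}Y}{X}=\ip YX\qquad\text{for all }Y\in\gc .
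\end{equation}
Let $h_t=u_te^{X_t}$ be any smooth curve with $h_0=h$, and let dots denote derivatives at $t=0$. The formula for the derivative of the exponential map gives
$$h^{-1}\dot h=e^{-\ad X}(u^{-1}\dot u)+\int_0^1e^{-s\ad X}\dot X\,ds .$$
Take the inner product with $X$. Using \eqref{eq: sym} and $u^{-1}\dot u\in\lu\perp\q$, we get
$$\ip{h^{-1}\dot h}{X}=\ip{\dot X}{X}=d\Phi_h(\dot h).$$
Now take $\dot h=\mu(hz)h-h\mu(z)$. By equivariance, $h^{-1}\dot h=e^{-\ad X}\mu(e^Xz)-\mu(z)$. So \eqref{eq: sym} gives
$$d\Phi_h(\dot h)=\ip{\mu(e^Xz)-\mu(z)}{X},$$
and Lemma \ref{lem: moment}(c) finishes the proof.
\end{proof}

We can now state the main theorem. Its proof is in the next section.

\begin{thm}\label{thm: main} For $x\in\rpv$, the orbit $Gx$ is distinguished in $\rpv$ if and only if $\GC x$ is distinguished in $\cpvc$. More precisely, $Gx$ meets $Uz$ for every $z\in\crit\cap\GC x$.
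\end{thm}

\begin{cor}\label{cor: real forms} If $x_1,x_2\in\rpv$ lie in the same $\GC$-orbit, then either both of $Gx_1$ and $Gx_2$ are distinguished or neither is.
\end{cor}

\textit{Remark.} If $\mu(z)=0$, then $\mu$ vanishes on all of $Uz$. So $m$ has a zero on $G[v]$ exactly when $\mu$ has one on $\GC[v]$. By the criterion of \cite{KN,RS} recalled in the introduction, this is the classical statement that $Gv$ is closed exactly when $\GC v$ is.

\section{Proofs of Main Theorems}

\begin{proof}[\textbf{Proof of Theorem \ref{thm: main}}]
If $Gx$ is distinguished, then so is $\GC x$, because $\critR\subseteq\crit$.

Conversely, let $z\in\crit\cap\GC x$. The set $\Sigma=\{h\in\GC\mid hz\in Gx\}$ is nonempty, and it is closed by Lemma \ref{lem: closed}. Choose $h=ue^X$ minimizing $\Phi$ on $\Sigma$, put $y=hz\in Gx$, and consider the curve
\begin{equation}\label{eq: curve}
h_t=e^{t\mu(y)}\,h\,e^{-t\mu(z)} .
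\end{equation}
The right factor fixes $z$, because $z$ is critical. The left factor lies in $G$, because $y$ is real. So the curve stays in $\Sigma$, and $\Phi(h_t)$ has derivative zero at $t=0$. The velocity of the curve there is $\mu(hz)h-h\mu(z)$, so Lemma \ref{lem: variation} gives $y=uz$. Thus $y\in Gx\cap Uz\subseteq\crit\cap\rpv=\critR$.
\end{proof}

The main theorem is now proved, and we turn to the two results on the flow. Let $\varphi_t$ be the flow of $-\grad\|\mu\|^2$ on $\cpvc$. By Lemma \ref{lem: moment}, it restricts on $\rpv$ to the flow of $-\grad\|m\|^2$. Let $\omega(y)$ be the set of limits of sequences $\varphi_{t_n}(y)$ with $t_n\to\infty$. As for any gradient flow on a compact manifold, $\omega(y)$ is nonempty and consists of critical points.

\begin{thm}\label{thm: complex flow} If $x\in\cpvc$ and $z\in\crit\cap\GC x$, then $\crit\cap\GC x=Uz=\bigcup_{g\in\GC}\omega(gx)$.
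\end{thm}

\begin{thm}\label{thm: real flow} If $x\in\rpv$ and $z\in\critR\cap Gx$, then $\critR\cap Gx=Kz=\bigcup_{g\in G}\omega(gx)$.
\end{thm}

\begin{proof}[\textbf{Proof of Theorems \ref{thm: complex flow} and \ref{thm: real flow}}]
Let $(H,L)$ be $(\GC,U)$ in the first case and $(G,K)$ in the second. In both cases $H$ is closed in $\GC$, the map $\mu$ sends $Hz$ into the Lie algebra of $H$, and $ue^X\in H$ implies $u\in L$. Also $Hx=Hz$, and the critical points in this orbit form the set $\crit\cap Hz$, which contains $Lz$.

Let $y\in\crit\cap Hz$, and choose $h=ue^X$ minimizing $\Phi$ on the nonempty closed set $\{h\in H\mid hz=y\}$. Since $y$ and $z$ are both critical, the curve \eqref{eq: curve} stays in this set. As before, Lemma \ref{lem: variation} gives $y=uz$. Hence $\crit\cap Hz=Lz$.

Next let $y=az$ with $a\in H$ arbitrary, and put $y_t=\varphi_t(y)$. Let $g_t\in H$ solve the linear equation $\dot g_t=-4\mu(y_t)g_t$ with $g_0=1$. Both $g_ty$ and $y_t$ are integral curves through $y$ of the time-dependent vector field $p\mapsto-4\mu(y_t)\cdot p$, so they coincide. The curve $h_t=g_t\,a\,e^{4t\mu(z)}$ in $H$ therefore satisfies
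$$h_tz=y_t,\qquad\dot h_t=-4\big(\mu(h_tz)\,h_t-h_t\,\mu(z)\big).$$
By Lemma \ref{lem: variation}, $\Phi(h_t)$ is nonincreasing, so $h_t$ remains in a compact subset of $H$ for $t\geq0$. It follows that $\omega(y)\subseteq\crit\cap Hz=Lz$. Finally, each point of $Lz$ is fixed by the flow and so is its own limit set.
\end{proof}

\section{Applications to the left-invariant geometry of Lie groups}

We recall how the geometric results of \cite[Section 6]{Jab} follow. Let $G=GL_n\mathbb R$ act by change of basis on $V=\wedge^2(\mathbb R^n)^*\otimes\mathbb R^n$, with the standard inner products on $V$ and $\g$. The orbit of a Lie bracket is its isomorphism class. By a theorem of Lauret (see \cite{Lauret}), the simply connected group with nilpotent bracket $\lambda\neq0$ admits a left-invariant Ricci soliton metric, or \textit{nilsoliton}, if and only if $G[\lambda]$ is distinguished.

\begin{cor} Let $N_1$ and $N_2$ be nonabelian simply connected nilpotent Lie groups, with brackets $\lambda_1$ and $\lambda_2$, and suppose that $N_1$ admits a nilsoliton.
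\begin{enumerate}
\item If the complexified Lie algebras of $N_1$ and $N_2$ are isomorphic, then $N_2$ admits a nilsoliton.
\item Every point of $\omega([\lambda_1])$ is represented by a bracket isomorphic to $\lambda_1$.
\end{enumerate}
\end{cor}

\begin{proof}
In (a), the points $[\lambda_1]$ and $[\lambda_2]$ lie in one $GL_n\mathbb C$-orbit, so Corollary \ref{cor: real forms} applies. Part (b) follows from Theorem \ref{thm: real flow}.
\end{proof}

\textit{Remark.} Both statements are in \cite{Jab}, and (a) was also proved by Nikolayevsky \cite[Theorem 6]{Nik}.

\end{document}
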